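\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{ex}[theorem]{Example}
\newtheorem{rmk}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\ts}{\mathfrak{t}}
\newcommand{\Spinc}{\mathrm{Spin}^c}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\nm}[1]{\lVert #1\rVert^2}
\newcommand{\vin}{v_{\mathrm{in}}}
\newcommand{\vout}{v_{\mathrm{out}}}

\begin{document}
\title[Stein fillings and alternating links]{The geography of Stein fillings of branched double covers of alternating links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the geography problem for Stein fillings of the branched double cover $Y$ of a non-split alternating link. We determine the largest second Betti number of such a filling, the intersection form of every filling that attains it, and the $\Spinc$ structures that these fillings induce. As a consequence, the Stein fillings of $Y$ and $-Y$ determine the crossing number of the link. For a large class of links all fillings are extremal, and we obtain the complete list of homotopy classes of Stein fillable contact structures.
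\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The geography problem for Stein fillings of a closed oriented three--manifold $Y$ asks which characteristic numbers and intersection forms the fillings can have; see \cite{Ozb}. A companion problem asks which homotopy classes of plane fields on $Y$ they induce. This paper concerns the case where $Y$ is the double cover of $S^3$ branched along a non-trivial, non-split alternating link $L$. By a \emph{Stein filling of $Y$} we mean a Stein filling of some positive contact structure on $Y$.

A reduced alternating diagram of $L$ has two Tait graphs. They are dual plane graphs, connected and without loops or bridges. One of them, which we call $G=(V,E)$, determines a negative definite four--manifold $X(G)$ with boundary $Y$: see Section~\ref{sec:prelim}. The intersection form of $X(G)$ is the Goeritz form $-\Lambda(G)$, where $\Lambda(G)\subset\Z^E$ is the cut lattice, of rank $|V|-1$. An orientation $o$ of the edges of $G$ determines a characteristic covector $\kappa_o$ of $\Lambda(G)$, whose value on a vertex is its outdegree minus its indegree. Let $\ts_o\in\Spinc(Y)$ be the restriction of the $\Spinc$ structure on $X(G)$ with first Chern class $\kappa_o$. We write $T_G$ for the Tutte polynomial. Our main result is the following.

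\begin{theorem}\label{thm:main}
Let $Y$ be the branched double cover of a non-trivial, non-split alternating link, and let $G$ be as above.
\begin{enumerate}
\item Every Stein filling $W$ of $Y$ satisfies $b_2(W)\le|V|-1$.
\item If equality holds, then $H_1(W)=0$ and the intersection form of $W$ is $-\Lambda(G)$.
\item A $\Spinc$ structure on $Y$ is induced by a Stein filling with $b_2=|V|-1$ if and only if it equals $\ts_o$ for a strongly connected orientation $o$ of $G$. There are exactly $T_G(0,1)\ge1$ such $\Spinc$ structures.
\end{enumerate}
\end{theorem}

The theorem applies to $-Y$ as well, with the dual graph in place of $G$. Let $b_{\max}(Y)$ be the largest second Betti number of a Stein filling of $Y$.

\begin{cor}\label{cor:crossing}
The crossing number of $L$ equals $b_{\max}(Y)+b_{\max}(-Y)$.
\end{cor}

Under a simple condition on the diagram there are no smaller fillings, and both problems above have a complete answer.

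\begin{theorem}\label{thm:rigid}
Suppose that every edge of $G$ is parallel to another edge, and that no edge cut of $G$ has exactly four edges. Then every Stein filling of $Y$ has $H_1=0$ and intersection form $-\Lambda(G)$. Exactly $T_G(0,1)$ homotopy classes of oriented plane fields on $Y$ contain a Stein fillable contact structure, one in each $\Spinc$ structure $\ts_o$ with $o$ strongly connected.
\end{theorem}

For instance, the hypothesis holds if $G$ is obtained by doubling every edge of an arbitrary loopless $3$--edge-connected plane graph.

Earlier results on these questions mostly concern Seifert fibered spaces. When $L$ is a two--bridge link, the tight contact structures on $Y$ were classified by Giroux and Honda \cite{Gir00,Hon}, and their fillings by Lisca, Etnyre--Roy and Christian--Li \cite{Lis08,ER,CL}. In that case the bound in Theorem~\ref{thm:main}(1) is due to Fossati \cite{Fos}. The classifications in \cite{Wu,GLS} cover alternating Montesinos links of length three, and Lecuona and Lisca \cite{LL} decided which Seifert fibered spaces are Stein fillable. Among hyperbolic L--spaces, Min and Nonino \cite{MN} treat a family of surgeries on the Whitehead link. Covers of quasipositive links are Stein fillable \cite{LP}, which accounts for special alternating links with one orientation. For a general alternating link we have found no Stein filling in the literature, with or without control on its topology.

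The proof has an obstructive half and a constructive half. For the first, let $W$ be a Stein filling of $Y$ and let $G^*$ be the dual graph. The closed four--manifold $W\cup X(G^*)$ is negative definite, so its intersection form is diagonal by Donaldson's theorem \cite{Don}. Heegaard Floer homology shows that $c_1(W)$ is the unique shortest covector in its class, and the rest is lattice theory. The use of Donaldson's theorem to constrain fillings goes back to Lisca \cite{Lis98}; see also \cite{BP,Fos}. Its combination with Floer homology and Goeritz lattices, and the description of short covectors by orientations, follow Greene \cite{GreL,GreM}.

For the second half we must show that every covector that survives the obstruction is realized.

\begin{theorem}\label{thm:stein}
A class $\kappa\in H^2(X(G))$ is the first Chern class of a Stein structure on $X(G)$ if and only if $\kappa=\kappa_o$ for a strongly connected orientation $o$ of $G$.
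\end{theorem}

To build these structures, we view $X(G)$ as the product of the exterior of $G$ with an interval, together with a two--handle for each edge. A strongly connected orientation makes the exterior a taut sutured manifold, and we convert a sutured hierarchy into a sequence of Weinstein handle attachments. This is a four--dimensional counterpart of the convex decompositions of Honda, Kazez and Mati\'c \cite{HKM}, and it uses Avdek's Liouville connect sum \cite{Avd}. The sutures are a variant of those of Harvey and O'Donnol \cite{HO}. A related count, of tight contact structures on Seifert surface complements of special alternating links, is due to K\'alm\'an and Mathews \cite{KM}.

We do not classify the contact structures up to isotopy, nor the fillings up to diffeomorphism. Outside the range of Theorem~\ref{thm:rigid}, we leave open the description of the fillings with $b_2<|V|-1$.

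\subsection{Organization}
Section~\ref{sec:prelim} describes $X(G)$ and records what we need from contact topology and Floer homology. Section~\ref{sec:lattices} contains the lattice theory. In Section~\ref{sec:sutured} we put Weinstein structures on thickened sutured manifolds, and in Section~\ref{sec:stein} we use them to prove Theorem~\ref{thm:stein}. Section~\ref{sec:fillings} proves the remaining results and gives examples.

\section{Preliminaries}\label{sec:prelim}

Homology has integer coefficients, and $I=[-1,1]$. Throughout, $G=(V,E)$ is a connected plane graph with at least one edge and with no loops or bridges.

Fix a reference orientation of $G$, and give $\Z^E$ its standard inner product. For $B\subset V$, let $\delta B\in\Z^E$ be the sum of the edges leaving $B$ minus the sum of the edges entering $B$. Its support is the \emph{edge cut} determined by $B$. The vectors $\delta v$, $v\in V$, sum to zero and span the \emph{cut lattice} $\Lambda(G)$. We have $\nm{\delta v}=\deg v$, and for $u\ne v$ the number of edges joining $u$ to $v$ is $-\ip{\delta u}{\delta v}$. The \emph{flow lattice} $F(G)$ is spanned by the cycles. The lattices $\Lambda(G)$ and $F(G)$ are orthogonal complements of each other, and planar duality identifies $\Lambda(G^*)$ with $F(G)$.

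We regard an orientation $o$ as a vector in $\{\pm1\}^E$, and set $\kappa_o=\ip{o}{\cdot\,}$ on $\Lambda(G)$. The orientation is \emph{strongly connected} if every non-empty proper subset of $V$ has both an entering and a leaving edge. Such orientations exist because $G$ has no bridges.

\subsection{The four--manifold $X(G)$}
Place $G$ in $S^2\subset S^3$. Let $M$ be the exterior of a regular neighborhood $\nu(G)$, and let $m_e\subset\partial M$ be a meridian of the edge $e$. The boundary of $M\times I$, with corners smoothed, is the double of $M$. It contains the surface $\Sigma=\partial M\times\{0\}$.

\begin{definition}
The manifold $X(G)$ is obtained from $M\times I$ by attaching a two--handle along each $m_e\subset\Sigma$, with framing one less than the framing given by $\Sigma$.
\end{definition}

We have $H_2(M)=0$, and the meridians identify $H_1(M)$ with $\Z^E/\Lambda(G)$. Hence $H_1(X(G))=0$ and $H_2(X(G))=\Lambda(G)$. A class in $H_2(X(G))$ is represented by a surface in $M\times\{0\}$ capped off with cores of handles. Pushing the surface in the $I$ direction shows that the intersection form is $-\Lambda(G)$. The meridians cut $\Sigma$ into planar surfaces $P_v$, one for each vertex, and $P_v$ capped off represents $\delta v$.

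To identify the boundary, consider the planar surface $N=\nu(G)\cap S^2$, whose boundary is an unlink. Cutting $S^3$ along $N$ gives $M$, and reflection in $S^2$ exchanges the two sides of $N$. So the branched double cover of $\partial N$ is the double of $M$, and $m_e$ is the preimage of the arc in $N$ that crosses $e$. An alternating diagram with Tait graph $G$ is obtained from $\partial N$ by inserting crossings of a single type along these arcs. By the Montesinos trick, its cover is obtained by surgery on all the $m_e$ with framing $\epsilon$ relative to $\Sigma$, where $\epsilon=\pm1$ records the type. The sign changes if we pass to the other Tait graph or to the mirror diagram. We always let $G$ be the Tait graph with $\epsilon=-1$. Then
\[
\partial X(G)=Y,\qquad \partial X(G^*)=-Y.
\]
These are the definite fillings used in \cite[Section~3]{OS05}, where it is also shown that $Y$ is an L--space. Note that $|H_1(Y)|=\det\Lambda(G)$.

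\subsection{Convex surfaces}
We use the following standard facts; see \cite{Gir91} and \cite[Sections~3 and~4]{Hon}. A convex surface has a neighborhood on which the contact structure is the kernel of a form $\alpha$ that is invariant in the normal coordinate $t$. The dividing set $\{\alpha(\partial_t)=0\}$ separates it into a positive region $R_+$ and a negative region $R_-$.
\begin{itemize}
\item[(C1)] \emph{Flexibility.} Any singular foliation with the same dividing set and signs becomes the characteristic foliation after an isotopy through convex surfaces within this neighborhood. This also holds relative to a Legendrian boundary. The characteristic foliation determines the germ of the contact structure.
\item[(C2)] \emph{Legendrian realization.} Let $C$ be a multicurve transverse to the dividing set $\gamma$, such that every component of the complement of $\gamma\cup C$ is adjacent to $\gamma$. Then $C$ can be made Legendrian by such an isotopy. The twisting of a component $c$ relative to the surface is $-\frac12|c\cap\gamma|$.
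\item[(C3)] If $P$ is a convex surface with Legendrian boundary, the Euler number of the contact structure on $P$, relative to the tangent field of $\partial P$, is $\chi(P\cap R_+)-\chi(P\cap R_-)$.
\end{itemize}
A Weinstein structure can be deformed to a Stein structure \cite{CE}, so it is enough to construct the former.

\subsection{A constraint from Heegaard Floer homology}
The next lemma is a consequence of work of Plamenevskaya \cite{Pla} and Ghiggini \cite{Ghi}. Floer homology is taken over $\Z/2\Z$.

\begin{lemma}\label{lem:floer}
Let $(W,J)$ be a Stein filling of an L--space $Y$. Then $W$ is negative definite, $H_2(W)$ is free, and
\[
|\ip{c_1(J)}{y}|<-y\cdot y\qquad\text{for all non-zero }y\in H_2(W).
\]
In particular, no class in $H_2(W)$ has square $-1$.
\end{lemma}

\begin{proof}
Since $W$ has no three--handles, $H_2(W)$ is free and $H_1(Y)\to H_1(W)$ is onto. So $b_1(W)=0$. The intersection form is non-degenerate, and it is negative definite by \cite[Theorem~1.4]{OS04}.

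Remove a ball and view $W$ as a cobordism from $-Y$ to $-S^3$. Let $\s_J$ be the canonical $\Spinc$ structure, and let $c^+\in HF^+(-Y)$ be the contact invariant. Because the symplectic form is exact, \cite[Remark~2.14]{Ghi} says that $F^+_{W,\s}(c^+)$ is non-zero for $\s=\s_J$ and zero for every other $\s$.

As $Y$ is an L--space, $c^+$ lifts to a non-zero homogeneous element of $HF^\infty(-Y)$. Every map $F^\infty_{W,\s}$ is an isomorphism, by the proof of \cite[Theorem~9.6]{OS03}. Therefore, if $\s$ and $\s_J$ agree on $Y$, then $F^+_{W,\s}(c^+)\neq0$ exactly when its degree is non-negative. That degree is $c_1(\s)^2/4$ plus a constant. It follows that $c_1(\s)^2<c_1(\s_J)^2$ for all such $\s\ne\s_J$. Taking $\s=\s_J\pm PD(y)$ gives the inequality. The last statement holds because $\ip{c_1(J)}{y}\equiv y\cdot y\pmod2$.
\end{proof}

\section{Cut and Flow Lattices}\label{sec:lattices}

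We begin with the covectors that satisfy the inequality of Lemma~\ref{lem:floer}.

\begin{lemma}\label{lem:covectors}
A characteristic covector $\kappa$ of $\Lambda(G)$ satisfies
\begin{equation}\label{eq:strict}
|\kappa(y)|<\nm{y}\qquad\text{for all non-zero }y\in\Lambda(G)
\end{equation}
if and only if $\kappa=\kappa_o$ for a strongly connected orientation $o$. There are $T_G(0,1)$ such covectors, and they determine distinct $\Spinc$ structures on $Y$.
\end{lemma}

\begin{proof}
Let $o$ be strongly connected, and let $y=\sum_v f(v)\,\delta v$ be non-zero. Then $o_ey_e$ is the amount by which $f$ drops along $e$ in the direction $o$. Since $f$ is not constant, it drops along some edge and rises along another. Hence
\[
|\kappa_o(y)|=\Big|\sum_e o_ey_e\Big|<\sum_e|y_e|\le\nm{y}.
\]

Conversely, suppose that $\kappa$ satisfies \eqref{eq:strict}. The numbers $d(v)=\frac12(\deg v+\kappa(\delta v))$ are integers with sum $|E|$. If $e(B)$ is the number of edges with both ends in $B\subset V$, then
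\[
\sum_{v\in B}d(v)=e(B)+\tfrac12\big(\nm{\delta B}+\kappa(\delta B)\big)\ge e(B).
\]
By Hakimi's theorem \cite{Hak}, these inequalities guarantee an orientation $o$ with outdegrees $d(v)$. So $\kappa=\kappa_o$. Applying \eqref{eq:strict} to $\delta B$ shows that the edges of a non-empty cut do not all point the same way. Thus $o$ is strongly connected.

The covector $\kappa_o$ is equivalent data to the outdegree sequence of $o$, and the strongly connected orientations have $T_G(0,1)$ distinct outdegree sequences \cite{Gio}. Finally, two distinct covectors determine the same $\Spinc$ structure on $Y$ only if $\kappa-\kappa'=2\ip{y}{\cdot\,}$ for some non-zero $y\in\Lambda(G)$. Evaluating on $y$ shows that they cannot both satisfy \eqref{eq:strict}.
\end{proof}

Next we turn to embeddings of the flow lattice. Let $e_1,\dots,e_n$ be the orthonormal basis of $\Z^n$.

\begin{lemma}\label{lem:upper}
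Let $\iota:F(G)\to\Z^n$ be an isometric embedding whose image is not orthogonal to any $e_i$. Then $n\le|E|$. If $n=|E|$, there is an isometry $\Z^n\cong\Z^E$ that turns $\iota$ into the inclusion $F(G)\subset\Z^E$.
\end{lemma}

\begin{proof}
Identify $F(G)$ with $\Lambda(G^*)$. For a vertex $w$ of $G^*$, put $f_i(w)=\ip{\iota(\delta w)}{e_i}$. Each function $f_i$ is non-zero and has total sum zero, so $\sum_wf_i(w)^2\ge2$. Summing over $i$ gives
\[
2n\le\sum_w\nm{\delta w}=2|E|.
\]
If equality holds, each $f_i$ takes the values $1$ and $-1$ at a pair of vertices and vanishes elsewhere. The number of indices $i$ that give the pair $\{w,w'\}$ is $-\ip{\delta w}{\delta w'}$, which is the number of edges joining $w$ to $w'$. Matching these indices with these edges, and adjusting signs, gives the isometry.
\end{proof}

\begin{lemma}\label{lem:lower}
If $G$ satisfies the hypothesis of Theorem~\ref{thm:rigid} and $F(G)$ embeds isometrically in $\Z^n$, then $n\ge|E|$.
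\end{lemma}

\begin{proof}
Let $\iota$ be the embedding. Orient parallel edges alike. A parallel class $a_1,\dots,a_m$ has $m\ge2$, and it gives vectors $x_j=a_j-a_{j+1}\in F(G)$ of norm two. The image of each has a support of size two.

Let $x$ and $x'$ be two of these vectors, from the same class or from different classes. If they are consecutive in one class, then $\ip{x}{x'}=-1$, so the supports of their images share exactly one coordinate. Otherwise $x$ and $x'$ involve four distinct edges and are orthogonal, so the supports of their images are equal or disjoint. If they were equal, then $\iota(x+x')\in2\Z^n$, and $x+x'$ would pair evenly with every cycle. The four edges would then form an edge cut, contrary to the hypothesis. So the supports are disjoint.

It follows that a class of size $m$ occupies $m$ coordinates, and that different classes occupy different coordinates.
\end{proof}

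\section{Thickened Sutured Manifolds}\label{sec:sutured}

In this section $(M,\gamma)$ is a balanced sutured manifold in the sense of \cite{Juh}, not necessarily connected. We think of $\gamma$ as a multicurve that divides $\partial M$ into $R_+$ and $R_-$. Recall that $(M,\gamma)$ is \emph{taut} if $M$ is irreducible and $R_+\cup R_-$ is incompressible and minimizes the Thurston norm in $H_2(M,\nu(\gamma))$. Here $R_+$ is cooriented out of $M$ and $R_-$ into $M$.

\begin{definition}
A Weinstein structure on $M\times I$ is \emph{adapted} to $\gamma$ if the surface $\Sigma=\partial M\times\{0\}$ is convex in $\partial(M\times I)$, with positive region $R_+$ and negative region $R_-$. We coorient $\Sigma$ by the coordinate $t$ on $I$.
\end{definition}

\begin{prop}\label{prop:thick}
If $(M,\gamma)$ is taut, then $M\times I$ has a Weinstein structure adapted to $\gamma$.
\end{prop}

Call a decomposing surface $S\subset M$ \emph{good} if it has no closed components and each component of $\partial S$ meets both $R_+$ and $R_-$. Decomposing along $S$ gives a sutured manifold $(M',\gamma')$ whose boundary contains two copies $S_+$ and $S_-$ of $S$. Outside $S_\pm$, the regions $R'_\pm$ agree with $R_\pm$. The surface $S_+$ lies in $R'_+$, except for one half-disk along each arc of $\partial S\cap R_-$. The surface $S_-$ lies in $R'_-$, except for one half-disk along each arc of $\partial S\cap R_+$.

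\begin{lemma}\label{lem:glue}
Let $(M',\gamma')$ be obtained from $(M,\gamma)$ by decomposing along a good surface $S$. If $M'\times I$ has a Weinstein structure adapted to $\gamma'$, then $M\times I$ has one adapted to $\gamma$.
\end{lemma}

\begin{proof}
Write $Y'=\partial(M'\times I)$ and $\Sigma'=\partial M'\times\{0\}$. Smoothly, $M\times I$ is obtained from $M'\times I$ by attaching $S\times D^2$ along $(S_+\cup S_-)\times I\subset Y'$. On the boundary, this removes $S_+\times I$ and $S_-\times I$ and identifies the two resulting boundary surfaces. We first perform this operation on contact manifolds, keeping track of $\Sigma'$. We then show that it comes from a Weinstein cobordism.

\smallskip
\noindent{\bf Step 1}. A normal form along $\partial S_\pm$.

Suppose that a component of $\partial S$ meets $\gamma$ in $2k$ points, so that $k\ge1$. Near it, choose oriented coordinates $(\theta,r)$ on $\partial M$, with $\theta\in\mathbb R/2\pi\Z$, such that the component is $\{r=0\}$ and $R_+=\{\cos k\theta\ge0\}$. Arrange that the side $r>0$ is the one adjacent to $S_+$ in $\partial M'$. These coordinates extend to annuli in $\Sigma'$ around the corresponding components of $\partial S_+$ and $\partial S_-$. In the first annulus $S_+=\{r\le0\}$, in the second $S_-=\{r\ge0\}$, and in both $R'_+=\{\cos k\theta\ge0\}$.

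By (C1) and (C2), after an isotopy we may assume that the contact structure near $\Sigma'\times I$ is defined by a $t$--invariant form $\alpha$, with $R'_+=\{\alpha(\partial_t)\ge0\}$, and that
\begin{equation}\label{eq:model}
\alpha=\cos k\theta\,dt+\sin k\theta\,dr
\end{equation}
over each of the annuli. This is the standard collar of a Legendrian curve of twisting $-k$.

\smallskip
\noindent{\bf Step 2}. The gluing.

Let $N_\pm$ be $S_\pm\times I$ with its edges rounded. Both $\partial N_+$ and $\partial N_-$ contain a copy of the annuli $A=\{r=0,\ |t|\le\frac12\}$. The Legendrian \emph{equator} $\{r=t=0\}$ splits each of $\partial N_\pm$ into an upper and a lower half. Coorient $\partial N_+$ outward and $\partial N_-$ inward, so that both coorientations equal $\partial_r$ on $A$.

In the chart \eqref{eq:model}, the surface $\partial N_\pm$ is the product of the $\theta$--circle with an arc in the $(r,t)$--plane. Write its coorienting normal as $\cos\varphi\,\partial_r+\sin\varphi\,\partial_t$. The value of $\alpha$ on this normal is $\sin(k\theta+\varphi)$. By edge-rounding \cite[Lemma~3.11]{Hon}, $\partial N_\pm$ is convex, and its positive region is where $\alpha$ is positive on the normal.

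On the upper half of $\partial N_+$, the angle $\varphi$ runs from $0$ to $\pi/2$, and the flat part is positive over $S_+\cap R'_+$. On the upper half of $\partial N_-$, it runs from $0$ to $-\pi/2$, and the flat part is positive over $S_-\cap R'_-$. The lower halves are similar, with the signs exchanged. Thus $\partial N_+$ and $\partial N_-$ have the same description:
\begin{itemize}
\item the upper half is positive, except for one half-disk along each arc $\{\sin k\theta\le0\}$ of the equator;
\item the lower half is negative, except for one half-disk along each arc $\{\sin k\theta\ge0\}$ of the equator.
\end{itemize}

Consequently the natural identification of $\partial N_+$ with $\partial N_-$ is isotopic to a diffeomorphism $g$ that preserves the signed regions and is the identity on $A$ in the coordinates $(\theta,t)$. Apply (C1) to the two halves of $\partial N_-$, keeping a neighborhood of the equator fixed. We may then assume that $g$ preserves the characteristic foliations. This isotopy is supported away from $\Sigma'$.

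Remove the interiors of $N_+$ and $N_-$ from $Y'$, and glue by $g$. The result is $\partial(M\times I)$ with a contact structure $\xi$. Near the equator, the gluing simply joins the half $r\ge0$ of the model \eqref{eq:model} to the half $r\le0$. Hence $\Sigma'\setminus\operatorname{int}(S_+\cup S_-)$ closes up to the surface $\Sigma$, and $\xi$ is $t$--invariant near $\Sigma$. So $\Sigma$ is convex, with regions $R_+$ and $R_-$.

\smallskip
\noindent{\bf Step 3}. The Weinstein cobordism.

The handlebodies $N_\pm\cong S\times I$ are tight, since $Y'$ is fillable. By Step~2, the dividing set of $\partial N_+$ is isotopic to the equator, and $g$ carries it to that of $\partial N_-$. A tight contact structure on $S\times I$ with this dividing set is determined by the characteristic foliation on the boundary, as one sees by cutting along product disks to obtain balls \cite{Tor}.

Modifying the two boundary foliations by (C1) does not change the glued contact manifold. We may therefore take $N_+$ and $N_-$ to be standard neighborhoods $(S\times[-\epsilon,\epsilon],\,dz+\beta)$ of two embeddings of a Liouville surface $(S,\beta)$. With respect to the outward coorientation, the positive region is the upper half of $\partial N_+$ and the lower half of $\partial N_-$. So $z$ increases with $t$ on $N_+$ and decreases with $t$ on $N_-$, and $g$ is the map $(x,z)\mapsto(x,-z)$.

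This gluing is the Liouville connect sum of \cite[Definition~1.6]{Avd}. By \cite[Theorem~1.8]{Avd} and its proof, attaching $S\times D^2$ along $N_+\cup N_-$ gives a Weinstein cobordism from $Y'$ to the connect sum. Adding this cobordism to $M'\times I$ yields a Weinstein structure on $M\times I$ that induces $\xi$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:thick}]
If $(M,\gamma)=(R\times I,\partial R\times\{0\})$ is a product, then $M\times I=R\times D^2$ has a Weinstein structure whose boundary is supported by the open book with page $R$ and trivial monodromy. The surface $\Sigma$ is the union of two opposite pages, so it is convex and divided by the binding. Orienting $R$ appropriately gives the required signs.

A taut balanced sutured manifold can be reduced to a product by finitely many decompositions along good surfaces. This is the hierarchy of Gabai \cite{Gab}, in the form given in \cite[Theorem~8.2 and Lemma~4.5]{Juh}. The proposition follows from Lemma~\ref{lem:glue} by induction on the length of the hierarchy.
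\end{proof}

\section{Stein Structures on $X(G)$}\label{sec:stein}

Let $M$ again be the exterior of $G$, and fix a strongly connected orientation $o$. Write $d^-(v)$ and $d^+(v)$ for the indegree and outdegree of $v$; both are positive.

Split each vertex $v$ into a vertex $\vin$ just above $S^2$ and a vertex $\vout$ just below it. Attach the incoming edges to $\vin$ and the outgoing edges to $\vout$, and add a vertical edge directed from $\vin$ to $\vout$. The resulting spatial graph $\widetilde G$ is strongly connected, and its exterior is $M$.

Let $\gamma_o\subset\partial M$ consist of one meridian of each vertical edge and three parallel meridians of each original edge. Its complement consists of a planar surface $P(w)$ around each vertex $w$ of $\widetilde G$ and two annuli along each original edge. Put every $P(\vin)$ in $R_+$ and every $P(\vout)$ in $R_-$, and let the signs of the annuli alternate. Take $m_e$ to be the core of the positive annulus along $e$. We have
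\begin{equation}\label{eq:euler}
\chi(P(\vin))=1-d^-(v),\qquad\chi(P(\vout))=1-d^+(v).
\end{equation}
So $\chi(R_+)=\chi(R_-)=|V|-|E|$, and $(M,\gamma_o)$ is balanced.

\begin{lemma}\label{lem:taut}
The sutured manifold $(M,\gamma_o)$ is taut.
\end{lemma}

\begin{proof}
The manifold $M$ is a handlebody, so it is irreducible.

An essential simple closed curve in $P(\vin)$ is homologous, up to sign, to the sum of the meridians of a non-empty set of edges entering $\vin$. One of these edges lies on a simple directed cycle of $\widetilde G$, which enters $\vin$ only once. The curve links this cycle once, so it does not bound a disk in $M$. The same argument applies to $P(\vout)$ and to the annuli. Thus $R_+\cup R_-$ is incompressible.

Let $F\subset M$ be a properly embedded oriented surface with boundary in $\nu(\gamma_o)$. Cap it off in $\nu(\widetilde G)$ with disjoint disks, each meeting $\widetilde G$ at most once, to get a closed surface $\widehat F\subset S^3$. Let $\phi(F)$ be the algebraic intersection number of $\widehat F$ with the directed edges of $\widetilde G$. It depends only on the class of $F$ in $H_2(M,\nu(\gamma_o))$. We claim that
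\begin{equation}\label{eq:norm}
|\phi(F)|\le\max\{0,-\chi(F)\}\qquad\text{if $F$ is connected.}
\end{equation}
Indeed, $\widehat F$ separates $S^3$. If $B$ is the set of vertices on one side, then $\pm\phi(F)$ is the number of edges leaving $B$ minus the number entering $B$. This vanishes if $B$ is empty or contains every vertex. Otherwise, strong connectivity shows that $\widehat F$ meets $\widetilde G$ in points of both signs. If $F$ has $n$ boundary components, it follows that $|\phi(F)|\le n-2\le-\chi(F)$. This proves \eqref{eq:norm}.

Now $P(\vin)$ is cooriented toward $\vin$, and $P(\vout)$ away from $\vout$. So $\phi(P(\vin))=d^-(v)-1$ and $\phi(P(\vout))=d^+(v)-1$, while $\phi$ vanishes on the annuli. By \eqref{eq:euler}, $\phi(R_+\cup R_-)=-\chi(R_+\cup R_-)$. Summing \eqref{eq:norm} over the components of any homologous surface shows that $R_+\cup R_-$ minimizes the norm.
\end{proof}

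\begin{proof}[Proof of Theorem~\ref{thm:stein}]
The first Chern class of a Stein structure on $X(G)$ has the stated form by Lemmas~\ref{lem:floer} and~\ref{lem:covectors}.

Conversely, let $o$ be strongly connected. By Lemma~\ref{lem:taut} and Proposition~\ref{prop:thick}, $M\times I$ has a Weinstein structure adapted to $\gamma_o$. Each $m_e$ is the core of its own annular component of $R_+$. By (C2), we can make all the $m_e$ Legendrian at once, with contact framing equal to the framing from $\Sigma$. Attaching Weinstein two--handles along them produces $X(G)$, which therefore has a Stein structure $J$.

The tangent field of $m_e$ determines a trivialization that extends over its handle. So the value of $c_1(J)$ on $\delta v$ is the relative Euler number of the contact structure on $P_v$; compare \cite[Proposition~2.3]{Gom}. The surface $P_v$ consists of $P(\vin)$, $P(\vout)$ and some annuli. By (C3) and \eqref{eq:euler},
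\[
\ip{c_1(J)}{\delta v}=\big(1-d^-(v)\big)-\big(1-d^+(v)\big)=\kappa_o(\delta v).
\]
The classes $\delta v$ span $H_2(X(G))$, so $c_1(J)=\kappa_o$.
\end{proof}

\section{Stein Fillings of $Y$}\label{sec:fillings}

Let $(W,J)$ be a Stein filling of $Y$, and put $X^*=X(G^*)$. By Lemma~\ref{lem:floer}, the closed manifold $Z=W\cup_YX^*$ is negative definite. Donaldson's theorem \cite{Don} identifies $H_2(Z)/\mathrm{torsion}$, with the negative of its intersection form, with $\Z^n$, where
\begin{equation}\label{eq:rank}
n=b_2(W)+|E|-|V|+1.
\end{equation}
The inclusion of $X^*$ gives an isometric embedding $\iota:F(G)\to\Z^n$.

Since $H_1(X^*)=0$, we have $H_2(Z,W)\cong H^2(X^*)\cong\operatorname{Hom}(F(G),\Z)$. The exact sequence of the pair $(Z,W)$ then identifies $H_2(W)$ with the full orthogonal complement of $\iota(F(G))$. By Lemma~\ref{lem:floer}, this complement contains no unit vector. So Lemma~\ref{lem:upper} applies to $\iota$.

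\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemma~\ref{lem:upper} gives $n\le|E|$, which is (1) by \eqref{eq:rank}.

Suppose that $b_2(W)=|V|-1$. Then $n=|E|$, and $\iota$ is the standard inclusion. Its complement is $\Lambda(G)$, so $W$ has intersection form $-\Lambda(G)$. The exact sequence of the pair $(W,Y)$ gives
\[
|H_1(Y)|=\det\Lambda(G)\cdot|H_1(W)|^2,
\]
so $H_1(W)=0$. This proves (2).

We continue with the same $W$ and compare $Z$ with $Z_0=X(G)\cup_YX^*$. Both have trivial first homology. The discussion above applies to $Z_0$ as well, since $X(G)$ is Stein. Hence there is an isometry $\psi:H_2(Z_0)\to H_2(Z)$ that is the identity on $H_2(X^*)$. It carries $H_2(X(G))$ onto $H_2(W)$.

Let $\ts\in\Spinc(Y)$ be induced by $J$. As $H_1(X^*)=0$, it extends to some $\s^*\in\Spinc(X^*)$. Glue $\s^*$ to the canonical $\Spinc$ structure of $W$, and pull back the first Chern class of the result by $\psi$. We obtain a characteristic covector on $Z_0$, hence a $\Spinc$ structure $\s_0$ on $Z_0$. Its restriction to $X^*$ has the same first Chern class as $\s^*$, so it equals $\s^*$. In particular, $\s_0$ restricts to $\ts$ on $Y$. Its restriction to $X(G)$ has first Chern class $\psi^*c_1(J)$, which satisfies \eqref{eq:strict} by Lemma~\ref{lem:floer}. By Lemma~\ref{lem:covectors},
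\begin{equation}\label{eq:chern}
\psi^*c_1(J)=\kappa_o\quad\text{and}\quad\ts=\ts_o
\end{equation}
for a strongly connected orientation $o$.

Conversely, Theorem~\ref{thm:stein} realizes each such $\ts_o$ by a Stein structure on $X(G)$, which has $b_2=|V|-1$. Lemma~\ref{lem:covectors} supplies the count, and (3) follows.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:crossing}]
Theorem~\ref{thm:main}, applied to $L$ and to its mirror image, gives $b_{\max}(Y)=|V(G)|-1$ and $b_{\max}(-Y)=|V(G^*)|-1$. By Euler's formula the sum is $|E|$. A reduced alternating diagram realizes the crossing number, by the theorem of Kauffman, Murasugi and Thistlethwaite \cite{Kau,Mur,Thi}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rigid}]
For any Stein filling $(W,J)$, Lemma~\ref{lem:lower} gives $n\ge|E|$. So $b_2(W)=|V|-1$, and parts (2) and (3) of Theorem~\ref{thm:main} apply to every filling.

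The homotopy class of an oriented plane field on a rational homology sphere is determined by its $\Spinc$ structure and by the invariant
\[
d_3=\tfrac14\big(c_1(J)^2-2\chi(W)-3\sigma(W)\big)
\]
of \cite[Theorem~4.16]{Gom}. Here $\chi(W)=|V|$ and $\sigma(W)=1-|V|$. By \eqref{eq:chern}, $c_1(J)^2=\kappa_o^2$, and $\kappa_o$ is determined by $\ts_o$ by Lemma~\ref{lem:covectors}. So each $\ts_o$ contains exactly one homotopy class of Stein fillable contact structures.
\end{proof}

\subsection{Examples}

\begin{ex}
Let $G$ be a path $v_1,\dots,v_k$ together with one more vertex, joined to the path so that $\deg v_i=a_i\ge2$. Then $Y$ is the lens space bounding the linear plumbing with weights $-a_1,\dots,-a_k$. The covectors of Lemma~\ref{lem:covectors} are the characteristic covectors with $|\kappa(\delta v_i)|\le a_i-2$ for all $i$. There are $\prod_i(a_i-1)$ of them, which is the number of tight contact structures on $Y$ \cite{Gir00,Hon}.
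\end{ex}

\begin{ex}
Let $G$ be the complete graph on four vertices with every edge doubled. It is the Tait graph of a $12$--crossing link with $|H_1(Y)|=128$, and its non-empty edge cuts have six or eight edges. The covectors $\kappa_o$, with $o$ strongly connected, correspond to the integer vectors $(c_1,\dots,c_4)$ of sum zero with $|c_i|\le2$ and $|c_i+c_j|\le3$ for $i\ne j$. There are $79$ of these. So every Stein filling of $Y$ has $b_2=3$, and exactly $79$ homotopy classes of plane fields on $Y$ contain a Stein fillable contact structure.
\end{ex}

\begin{rmk}
The condition on edge cuts in Theorem~\ref{thm:rigid} cannot simply be dropped. If $G$ consists of two vertices joined by four edges, then $Y=L(4,1)$, which has a Stein filling with $b_2=0$ \cite{McD}.
\end{rmk}

\begin{thebibliography}{99}

\bibitem{Avd} R.~Avdek, \emph{Liouville hypersurfaces and connect sum cobordisms}, J. Symplectic Geom. \textbf{19} (2021); arXiv:1204.3145.

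\bibitem{BP} J.~Baldwin and O.~Plamenevskaya, \emph{Khovanov homology, open books, and tight contact structures}, Adv. Math. \textbf{224} (2010).

\bibitem{CL} A.~Christian and Y.~Li, \emph{Some applications of Menke's JSJ theorem for symplectic fillings}, Trans. Amer. Math. Soc. \textbf{376} (2023).

\bibitem{CE} K.~Cieliebak and Y.~Eliashberg, \emph{From Stein to Weinstein and back}, Amer. Math. Soc. Colloq. Publ. \textbf{59}, 2012.

\bibitem{Don} S.~Donaldson, \emph{The orientation of Yang--Mills moduli spaces and $4$--manifold topology}, J. Differential Geom. \textbf{26} (1987).

\bibitem{ER} J.~Etnyre and A.~Roy, \emph{Symplectic fillings and cobordisms of lens spaces}, Trans. Amer. Math. Soc. \textbf{374} (2021).

\bibitem{Fos} E.~Fossati, \emph{Topological constraints for Stein fillings of tight structures on lens spaces}, arXiv:1906.09162.

\bibitem{Gab} D.~Gabai, \emph{Foliations and the topology of $3$--manifolds}, J. Differential Geom. \textbf{18} (1983).

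\bibitem{Ghi} P.~Ghiggini, \emph{Ozsv\'ath--Szab\'o invariants and fillability of contact structures}, Math. Z. \textbf{253} (2006).

\bibitem{GLS} P.~Ghiggini, P.~Lisca and A.~Stipsicz, \emph{Classification of tight contact structures on small Seifert $3$--manifolds with $e_0\ge0$}, Proc. Amer. Math. Soc. \textbf{134} (2006).

\bibitem{Gio} E.~Gioan, \emph{Enumerating degree sequences in digraphs and a cycle--cocycle reversing system}, European J. Combin. \textbf{28} (2007).

\bibitem{Gir91} E.~Giroux, \emph{Convexit\'e en topologie de contact}, Comment. Math. Helv. \textbf{66} (1991).

\bibitem{Gir00} E.~Giroux, \emph{Structures de contact en dimension trois et bifurcations des feuilletages de surfaces}, Invent. Math. \textbf{141} (2000).

\bibitem{Gom} R.~Gompf, \emph{Handlebody construction of Stein surfaces}, Ann. of Math. \textbf{148} (1998).

\bibitem{GreL} J.~Greene, \emph{The lens space realization problem}, Ann. of Math. \textbf{177} (2013).

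\bibitem{GreM} J.~Greene, \emph{Lattices, graphs, and Conway mutation}, Invent. Math. \textbf{192} (2013).

\bibitem{Hak} S.~Hakimi, \emph{On the degrees of the vertices of a directed graph}, J. Franklin Inst. \textbf{279} (1965).

\bibitem{HO} S.~Harvey and D.~O'Donnol, \emph{Heegaard Floer homology of spatial graphs}, Algebr. Geom. Topol. \textbf{17} (2017).

\bibitem{Hon} K.~Honda, \emph{On the classification of tight contact structures I}, Geom. Topol. \textbf{4} (2000).

\bibitem{HKM} K.~Honda, W.~Kazez and G.~Mati\'c, \emph{Tight contact structures and taut foliations}, Geom. Topol. \textbf{4} (2000).

\bibitem{Juh} A.~Juh\'asz, \emph{Floer homology and surface decompositions}, Geom. Topol. \textbf{12} (2008).

\bibitem{KM} T.~K\'alm\'an and D.~Mathews, \emph{Tight contact structures on Seifert surface complements}, J. Topol. \textbf{13} (2020).

\bibitem{Kau} L.~Kauffman, \emph{State models and the Jones polynomial}, Topology \textbf{26} (1987).

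\bibitem{LL} A.~Lecuona and P.~Lisca, \emph{Stein fillable Seifert fibered $3$--manifolds}, Algebr. Geom. Topol. \textbf{11} (2011).

\bibitem{Lis98} P.~Lisca, \emph{Symplectic fillings and positive scalar curvature}, Geom. Topol. \textbf{2} (1998).

\bibitem{Lis08} P.~Lisca, \emph{On symplectic fillings of lens spaces}, Trans. Amer. Math. Soc. \textbf{360} (2008).

\bibitem{LP} A.~Loi and R.~Piergallini, \emph{Compact Stein surfaces with boundary as branched covers of $B^4$}, Invent. Math. \textbf{143} (2001).

\bibitem{McD} D.~McDuff, \emph{The structure of rational and ruled symplectic $4$--manifolds}, J. Amer. Math. Soc. \textbf{3} (1990).

\bibitem{MN} H.~Min and I.~Nonino, \emph{Tight contact structures on a family of hyperbolic L--spaces}, arXiv:2311.14103.

\bibitem{Mur} K.~Murasugi, \emph{Jones polynomials and classical conjectures in knot theory}, Topology \textbf{26} (1987).

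\bibitem{Ozb} B.~Ozbagci, \emph{On the topology of fillings of contact $3$--manifolds}, Geom. Topol. Monogr. \textbf{19} (2015).

\bibitem{OS03} P.~Ozsv\'ath and Z.~Szab\'o, \emph{Absolutely graded Floer homologies and intersection forms for four-manifolds with boundary}, Adv. Math. \textbf{173} (2003).

\bibitem{OS04} P.~Ozsv\'ath and Z.~Szab\'o, \emph{Holomorphic disks and genus bounds}, Geom. Topol. \textbf{8} (2004).

\bibitem{OS05} P.~Ozsv\'ath and Z.~Szab\'o, \emph{On the Heegaard Floer homology of branched double-covers}, Adv. Math. \textbf{194} (2005).

\bibitem{Pla} O.~Plamenevskaya, \emph{Contact structures with distinct Heegaard Floer invariants}, Math. Res. Lett. \textbf{11} (2004).

\bibitem{Thi} M.~Thistlethwaite, \emph{A spanning tree expansion of the Jones polynomial}, Topology \textbf{26} (1987).

\bibitem{Tor} I.~Torisu, \emph{Convex contact structures and fibered links in $3$--manifolds}, Internat. Math. Res. Notices (2000), no.~9.

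\bibitem{Wu} H.~Wu, \emph{Legendrian vertical circles in small Seifert spaces}, Commun. Contemp. Math. \textbf{8} (2006).

\end{thebibliography}

\end{document}
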